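# Tame and Wild Quiver Representations

Claude

*Autonomous unpublished manuscript*

## Canonical Forms in Matrix Multiplication Time

**Abstract.** Persistent and zigzag homology can be computed by factoring the matrices of a quiver representation whose underlying graph is a path. Carlsson, Dwaraknath and Nelson asked which other quivers admit such algorithms. We show that for every Dynkin or Euclidean quiver, over every field, a canonical form of a $d$-dimensional representation and the change of basis can be computed deterministically in $\tilde O(d^\omega)$ operations. For every other connected quiver, deciding isomorphism or indecomposability in $O(d^{4-\varepsilon})$ operations would give a subquadratic solvability test for arbitrary sparse linear systems. Unless such a test exists, matrix multiplication time is therefore attainable exactly for the tame quivers. As an application, we compute the barcodes and monodromy of a circle-valued map on a complex with $N$ simplices in $\tilde O(N^\omega)$ operations.

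## 1 Introduction

Homology turns a diagram of spaces into a diagram of vector spaces, that is, a quiver representation. What can be learned from the representation depends on the shape of the diagram. For a path the answer is a barcode, which is the basis of persistent and zigzag homology [9]. For general shapes the classification theory dates from the 1970s. Dynkin diagrams have finitely many indecomposables [18], and Euclidean diagrams have discrete and one-parameter families of them [14, 15, 25]. These quivers are called *tame*. All other connected quivers are *wild*, and contain the problem of classifying pairs of matrices. This division describes the list of possible answers. It does not determine the cost of finding the answer for a given input, and isomorphism can in fact be tested in polynomial time on both sides [12]. In this paper we show how the division appears in the exponent of the running time.

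### 1.1 Contributions and Related Work

Let $d$ bound the dimensions of the vector spaces, and let $\omega$ be an exponent for matrix multiplication. We prove three results, each over an arbitrary field.

1. For every tame quiver, a canonical form and its change of basis can be computed deterministically in $\tilde O(d^\omega)$ operations. For a cycle with $n$ vertices and any orientation, the cost is $O(nd^\omega)+\tilde O(d^\omega)$, uniformly in $n$ (Theorem 1).
2. For every wild quiver, an $O(d^c)$ test for isomorphism or indecomposability, with $c\ge\omega$, gives an $O(N^{c/2+\varepsilon})$ test for solvability of linear systems with $N$ nonzero coefficients (Theorem 2).
3. Circle-valued persistence on a complex of fixed dimension with $N$ simplices can be computed in $\tilde O(N^\omega)$ operations (Theorem 3).

The second result is a reduction, not an unconditional lower bound. To our knowledge, Wiedemann's exponent 2 for sparse systems [33] has not been improved since 1986. Any $c<4$ would improve it, and a cubic algorithm for a single wild quiver would lower it to $3/2$.

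Our starting point is the paper of Carlsson, Dwaraknath and Nelson [11], which computes the barcode form of a type A representation in $O(nd^3)$ operations by triangular factorizations. Its conclusion asks for similar algorithms for the other Dynkin diagrams and for type $\tilde A$, and raises the wild case. For filtrations and zigzags, matrix multiplication time was reached by Milosavljević, Morozov and Skraba [23, 24].

Beyond type A, this bound was known in special cases. For one loop, the problem is the Frobenius form of a matrix [22, 31]. For the Kronecker quiver, the staircase algorithm of Beelen and Van Dooren [3] finds the structure of a pencil in cubic time, and minimal kernel bases give its minimal indices in $\tilde O(d^\omega)$ [34]. For cycles, Sergeichuk [30] and Burghelea and Dey [8] give elimination algorithms that shorten the summands step by step. For domestic canonical algebras, which are closely related to the Euclidean quivers, Dowbor and Mróz [16] find the multiplicities of indecomposables in $O(d^4)$ operations. For decomposition of general persistence modules, see [13] and its references.

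Our approach differs from stepwise elimination in two ways. First, we unroll a cycle by repeated doubling, so summands that wind around it $d$ times cost only $O(\log d)$ factorizations. The merge step is that of [11], the doubling is in the spirit of Keller-Gehrig [22], and the return to the cycle uses covering theory [6]. Second, we reduce every other tame quiver to a bounded number of cycles, without listing its indecomposables case by case. The families we use are modelled on twists of vector bundles on weighted projective lines [19]. The reduction for wild quivers combines the Ruzsa–Szemerédi construction [29], which embeds many independent products in one matrix product (compare [32]), with Beneš networks [5] and Roth's interpretation of Sylvester equations [28].

### 1.2 Outline

Section 2 fixes notation and states the classical results we use. Section 3 gives the algorithms, first for cycles and then for the other tame quivers. Section 4 treats wild quivers, and Section 5 treats circle-valued maps.

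## 2 Preliminaries

### 2.1 Algebra and Notation

**Notation.** We work over a field $\mathbb F$, and count field operations and operations on indices. Matrix entries are written $A[i,j]$. We fix $\omega>2$ such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations. Any $\omega>9/4$ is admissible over every field [1, 26], but our proofs do not depend on the value. The symbol $\tilde O$ hides logarithmic factors.

**Factorizations.** Inverses, kernels and echelon forms cost $O(d^\omega)$ [21]. So does the *column rank profile*, the set of columns that are not in the span of earlier columns. So does the Bruhat factorization $A=U_1\Pi U_2^{-1}$ of an invertible matrix, where $U_1,U_2$ are upper triangular and $\Pi$ is a permutation matrix [17]. The Frobenius form and a similarity transformation to it cost $\tilde O(d^\omega)$ [31]. All of these algorithms are deterministic.

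### 2.2 Quiver Representations

A representation $M$ of a quiver $Q$ has a finite-dimensional space $M_v$ at each vertex and a matrix $A_a:M_v\to M_w$ on each arrow $a:v\to w$. Its dual $DM$ is a representation of the opposite quiver. By the Krull–Schmidt theorem, the indecomposable summands of $M$ are unique up to isomorphism.

To *compute a canonical form* is to find invertible matrices $B_v$ such that the matrices $B_w^{-1}A_aB_v$ depend only on the isomorphism class of $M$.

A connected quiver is *tame* if its underlying graph is a Dynkin diagram or a Euclidean diagram $\tilde A,\tilde D,\tilde E$. Type $\tilde A$ includes the loop and the Kronecker quiver $\cdot\rightrightarrows\cdot$. Other connected quivers are *wild*, and have the following property [7, 15, 27].

**(W)** There is a fully faithful functor from representations of the two-loop quiver, that is, pairs of square matrices, to representations of $Q$. It substitutes the pair into fixed block matrices of noncommutative polynomials.

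### 2.3 Type A and Type Ã Quiver Representations

A representation of a path is a direct sum of interval representations $I[b,e]$. An *interval basis* is a choice of bases that exhibits such a decomposition, with every vector labelled by its interval. On a path with $n$ vertices it can be computed in $O(nd^\omega)$ operations: the sequential algorithm of [11] uses a bounded number of products, inverses and echelon factorizations per arrow, and we perform these as in [21].

Now let $M$ be a representation of a cycle with vertex set $\mathbb Z/n$. Its *cover* $\tilde M$ is the periodic representation of the line $\mathbb Z$ with $\tilde M_i=M_{i\bmod n}$. A finitely supported representation $Z$ of the line gives a representation $\pi Z$ of the cycle, with $(\pi Z)_i=\bigoplus_{j\equiv i}Z_j$. A morphism $f:Z\to\tilde M$ induces $f':\pi Z\to M$ by adding components. A morphism $g:\tilde M\to Z$ induces $g':M\to\pi Z$ by stacking them.

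A *string* is a representation $\pi I[b,e]$. Every $M$ is a direct sum of strings and a *band part*, in which all arrows are invertible [15, 25]. The band part is classified by the similarity class of its *monodromy*, the composite once around the cycle. The cover of a string is the sum of the translates of its interval by $n\mathbb Z$. The cover of the band part is a sum of copies of the interval $\mathbb Z$.

### 2.4 Type D̃ and Type Ẽ Quiver Representations

Let $Q$ have type $\tilde D$ or $\tilde E$. Write $\delta$ for its minimal imaginary root, $\tau$ for the Auslander–Reiten translate, and $P(v)$ for the indecomposable projective at $v$. The Euler form $\langle X,Y\rangle=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}^1(X,Y)$ depends only on dimension vectors. The following facts hold over any field [2, 14].

**(T1)** Each indecomposable is preprojective, regular or preinjective. There are no nonzero maps from a later class in this list to an earlier one. Duality exchanges the first and last classes.

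**(T2)** The indecomposable preprojectives are the $\tau^{-t}P(v)$ with $t\ge0$. They have endomorphism ring $\mathbb F$ and are determined by their dimension vectors. These vectors $\alpha$ satisfy $\langle\alpha,\delta\rangle>0$, grow linearly in $t$, and lie in finitely many classes modulo $\mathbb Z\delta$. Ordering by $t$, and then suitably by $v$, gives a linear order with $\operatorname{Hom}(X,Y)=0$ whenever $X>Y$.

**(T3)** The regular representations form an abelian category. It is a product of uniserial categories called *tubes*, with no Hom or Ext between different tubes. Three tubes are *exceptional*, having more than one simple object. The others are *homogeneous*, and are indexed by the closed points of the projective line with three rational points removed. The simple object $S$ at a point of degree $m$ has dimension vector $m\delta$, and $\operatorname{End}S$ is a field of degree $m$. Since $\tau S\cong S$, every representation $X$ satisfies
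$$\operatorname{Ext}^1(S,X)\cong D\operatorname{Hom}(X,S),\qquad \operatorname{Ext}^1(X,S)\cong D\operatorname{Hom}(S,X).$$

We also use a consequence of the perpendicular calculus of Geigle and Lenzing [20]. Let $C_p$ be the cycle formed by a directed path with $p$ arrows and one further arrow parallel to that path.

**(T4)** For an exceptional tube $\mathcal T$ with $p$ simple objects, there is an exact, fully faithful functor $\Phi_{\mathcal T}$ from representations of $C_p$ to representations of $Q$. Its image contains $\mathcal T$ and all homogeneous tubes. The indecomposables of $\mathcal T$ correspond to the strings on which the parallel arrow is invertible.

The image of $\Phi_{\mathcal T}$ is the category perpendicular to all but one simple object in each of the other two exceptional tubes.

## 3 Algorithms for Canonical Forms of Tame Quiver Representations

We begin with a primitive for gluing two paths and use it to treat cycles. We then use cycles to split off the preprojective, preinjective and regular summands for the remaining quivers.

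### 3.1 Merging Interval Bases

A morphism between two interval representations acts by a single scalar on their overlap. It is therefore determined by its value at any common vertex.

**Lemma 1.** *Let $m$ be an end vertex of a path. The intervals containing $m$ are linearly ordered by declaring $I\preceq I'$ when $\operatorname{Hom}(I',I)\ne0$.*

*Sort the vectors of an interval basis at $m$ in this order. Let $U$ be invertible and block upper triangular, with blocks given by equal intervals. Then $U$ extends to an automorphism of the representation. At a vertex $v$ it acts by the principal submatrix of $U$ on the intervals containing both $v$ and $m$, and fixes the other basis vectors.*

*Proof.* Of two distinct intervals containing $m$, the shorter is a subrepresentation or a quotient of the longer, according to the direction of one arrow. Nonzero morphisms between these intervals are nonzero at $m$, so their composites are nonzero. This gives transitivity. It also gives antisymmetry, because nonzero morphisms in both directions would be isomorphisms.

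Each nonzero entry $U[i,j]$ is the value at $m$ of a unique morphism from the $j$-th interval to the $i$-th. These morphisms define the stated endomorphism, and the same construction for $U^{-1}$ gives its inverse. ∎

**Proposition 1.** *Let $W$ be a representation of a path $[l,r]$, with interval bases on $[l,m]$ and $[m,r]$. From their labelled vectors at $m$ we can determine an interval basis of $W$ in $O(d^\omega)$ operations. Its labelled vectors at any one vertex are obtained from the old ones in $O(d^\omega)$ further operations.*

*Proof.* Sort the two bases $B_1,B_2$ at $m$ as in Lemma 1, and factor $B_1^{-1}B_2=U_1\Pi U_2^{-1}$. Apply the automorphisms given by $U_1$ on the left path and $U_2$ on the right path. Since $B_1U_1\Pi=B_2U_2$, the new bases agree at $m$ up to order. Joining the intervals matched by $\Pi$ gives an interval basis of $W$. ∎

We call this operation a *merge*. If we keep only the two end bases of a path, the cost of a merge does not depend on its length.

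### 3.2 Algorithm for Cycles

Let $M$ be a representation of a cycle with $n$ vertices, and let $L$ be the least power of two greater than $d$. Start from an interval basis of $\tilde M$ on $[0,n]$. Merging a path with its own translate doubles its length. After $\log_2L$ merges we have the labelled end bases of an interval basis on $[0,Ln]$.

This computation discards the interior vectors. The next proposition recovers as many as we need.

**Proposition 2.** *Let $Z$ be a direct sum of intervals $[b,e]$ with $-n<b\le0\le e$, which together contain at most $d$ multiples of $n$, counted with multiplicity. Suppose that $f_0:Z_0\to M_0$ is the value at $0$ of some morphism $Z\to\tilde M$. Then such a morphism can be computed in $O((n+\log d)d^\omega)$ operations. The same holds for morphisms $\tilde M\to Z$.*

*Proof.* The conditions on a morphism to the left and to the right of $0$ are independent once its value at $0$ is fixed. We treat the right side first.

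Merge the basis on $[0,n]$ with the translated basis on $[n,(L+1)n]$. For $0\le i\le n$, define $T_i:M_0\to\tilde M_i$ as follows. It sends the basis vector of an interval at $0$ to the basis vector of the same interval at $i$, or to zero if the interval does not reach $i$. Put $T=T_n$, an endomorphism of $M_0$.

Let $e<Ln$, and suppose that $x\in M_0$ is the value at $0$ of a morphism $I[0,e]\to\tilde M|_{[0,\infty)}$. On $[0,(L+1)n]$, compose this morphism with the projection onto the intervals containing $0$. The value at $0$ is unchanged. Each component acts by one scalar, so the new morphism has value $T_ix$ at every $i\le\min(e,n)$. If $e\ge n$, its restriction to $[n,\infty)$ shows that $Tx$ is the value at $0$ of a morphism from $I[0,e-n]$.

By induction, the assignment
$$kn+i\ \longmapsto\ T_iT^kx\qquad(0\le i\le n,\ \ kn+i\le e),$$
extended by zero, agrees on each period with a morphism. Every arrow lies in one period, so the assignment is a morphism. To the left of $0$ less than one period is involved, and the same projection argument applies to the interval basis on $[-n,0]$.

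We need at most $d$ vectors $T^kx$ in total. Given those with $k<2^j$, one multiplication by $T^{2^j}$ gives those with $k<2^{j+1}$. This costs $O(d^\omega\log d)$. Computing and applying the matrices $T_i$ costs $O(nd^\omega)$. The last statement follows by duality. ∎

> **Algorithm 1: Canonical form on a cycle**
>
> **Input:** A representation $M$ of a cycle with $n$ vertices.
> **Result:** Its canonical form and change of basis.
>
> 1. Compute an interval basis of $\tilde M$ on $[0,n]$. Split off the intervals contained in $[1,n-1]$, and let $M$ denote the remainder.
> 2. Obtain end bases on $[0,Ln]$ by doubling. Merge with the translate on $[-Ln,0]$.
> 3. Let $Z$ be the sum of the resulting intervals $[b,e]$ with $-n<b\le0\le e$. Let $f_0$ and $g_0$ be its inclusion and projection at vertex $0$.
> 4. Extend them to $f:Z\to\tilde M$ and $g:\tilde M\to Z$ by Proposition 2.
> 5. Use $f'$ as a basis for the strings. On $\ker g'$, put the monodromy in Frobenius form and transport that basis around the cycle.

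**Proposition 3.** *Algorithm 1 computes a canonical form in $O(nd^\omega)+\tilde O(d^\omega)$ operations.*

*Proof.* The intervals removed in step 1 are summands of $M$, because they avoid the cut. Afterwards every string of $M$ passes through vertex $0$.

Each string has exactly one interval $[b,e]$ in the cover with $-n<b\le0$, and this interval contains $0$. These intervals contain at most $\dim M_0\le d$ multiples of $n$ in total. In particular $e<dn$, so they avoid both ends of the window $[-Ln,Ln]$. By Section 2.3 and Krull–Schmidt on the window, they are exactly the intervals of $Z$. The inclusion and projection of $Z$ extend by zero to the whole line, so Proposition 2 applies.

The composite $gf$ is the identity at $0$. All intervals of $Z$ contain $0$, so $gf=1$. On the cycle we therefore have $g'f'=1+\nu$, where $\nu$ is a finite sum of maps induced by morphisms from $Z$ to its nontrivial translates. No interval of $Z$ is an interval of such a translate. Hence $\nu^t$ is a sum of maps induced by composites of $t$ non-isomorphisms between intervals of bounded length. These vanish for large $t$ by the Harada–Sai lemma [2].

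Thus $g'f'$ is invertible, $f'$ is injective, and $M=\operatorname{im}f'\oplus\ker g'$. The first summand accounts for all strings, so the second is a band part. After sorting, the output depends only on the strings and the invariant factors of the monodromy.

Step 1 costs $O(nd^\omega)$, and step 2 costs $O(d^\omega\log d)$. Step 4 is bounded by Proposition 2. Step 5 costs $O(nd^\omega)$ and one Frobenius form. ∎

### 3.3 Preprojective Summands

Until the end of Section 3.4, $Q$ is a fixed quiver of type $\tilde D$ or $\tilde E$. Its preprojectives form an infinite list, and testing each one separately would cost more than $d$ factorizations in the worst case. We will organize them into finitely many families, each detected by a single pencil.

Fix two non-isomorphic homogeneous simple regular representations $S,S'$ of the same degree $m$. By (T3), we can take $m=1$ if $\mathbb F$ is infinite and $m=3$ if it is finite. An extension
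$$0\to X\to X'\to S^r\to0\tag{1}$$
is *universal* if the connecting map $\operatorname{Hom}(S,S^r)\to\operatorname{Ext}^1(S,X)$ is bijective. One is obtained from any basis of $\operatorname{Ext}^1(S,X)$ over $\operatorname{End}S$.

**Lemma 2.** *If $X$ is indecomposable preprojective and (1) is universal, then $r=\langle X,\delta\rangle$ and $X'$ is indecomposable preprojective.*

*Proof.* We have $\operatorname{Hom}(S,X)=0$. By (T3),
$$rm=\dim\operatorname{Ext}^1(S,X)=\dim\operatorname{Hom}(X,S)=\langle X,S\rangle=m\langle X,\delta\rangle.$$
Universality gives $\operatorname{Hom}(S,X')=0$. Preinjectives and the other simple regular representations have no nonzero maps to $X$ or $S$, hence none to $X'$. So all summands of $X'$ are preprojective.

Since $\langle S,S\rangle=0$, we have $\dim\operatorname{Hom}(X',S)=\langle X',S\rangle=rm$. Every map $X'\to S$ therefore factors through $S^r$. Thus $X$ is the common kernel of these maps, and every endomorphism of $X'$ preserves it. An endomorphism vanishing on $X$ factors through a map $S^r\to X'$, and so is zero. Hence $\operatorname{End}X'$ embeds in $\operatorname{End}X=\mathbb F$. ∎

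Let $Y_0$ be indecomposable preprojective. Its universal extensions by $S$ and by $S'$ have the same dimension vector. By Lemma 2 and (T2), we may identify both with one representation $Y_1$. This gives injections $x,y:Y_0\to Y_1$ with cokernels $S^r$ and $S'^r$. Define $Y_k$ as the colimit of
$$Y_0\xrightarrow{x}Y_1\xleftarrow{y}Y_0\xrightarrow{x}Y_1\xleftarrow{y}\cdots\xleftarrow{y}Y_0,$$
with $k$ copies of $Y_1$. We call $(Y_k)_{k\ge0}$ the *family* of $Y_0$.

**Proposition 4.** *Each $Y_k$ is indecomposable preprojective, with dimension vector $\dim Y_0+krm\delta$, and $Y_k<Y_{k+1}$. The first and last copies of $Y_0$ embed in $Y_k$, with cokernels filtered by $S$ and by $S'$ respectively. The indecomposable preprojectives can be partitioned into finitely many families.*

*Proof.* Adding a copy of $Y_1$ on the right is a pushout of $x$, so it is an injection with cokernel $S^r$. Adding one on the left is a pushout of $y$, with cokernel $S'^r$. This proves the statements about dimensions and the two end copies.

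There is no Hom or Ext between $S$ and $S'$. The inclusion of the last copy of $Y_0$ therefore induces an isomorphism $\operatorname{Ext}^1(S,Y_0)\to\operatorname{Ext}^1(S,Y_k)$. The sequence $0\to Y_k\to Y_{k+1}\to S^r\to0$ is the pushout of a universal extension along this inclusion, so it is universal. Lemma 2 now applies by induction, and the injection gives $Y_k<Y_{k+1}$.

By (T2), the preprojective dimension vectors lie in finitely many classes modulo $\mathbb Z\delta$. The number $r$ is constant on each class, so each class splits into finitely many classes modulo $\mathbb Zrm\delta$. In each of these, let $Y_0$ be the smallest preprojective. Preprojectives are determined by dimension vector, so the resulting families form a partition. ∎

To a family and a representation $M$ we attach the Kronecker representation
$$K(M):\quad\operatorname{Hom}(Y_1,M)\rightrightarrows\operatorname{Hom}(Y_0,M),$$
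whose arrows are composition with $x$ and with $y$. Since $Y_0$ and $Y_1$ are fixed, it has dimension $O(d)$ and can be computed in $O(d^\omega)$ operations.

Let $P_k=(\mathbb F^k\rightrightarrows\mathbb F^{k+1})$ be the $k$-th preprojective Kronecker representation. It is a string. By the definition of a colimit,
$$\operatorname{Hom}(Y_k,M)=\operatorname{Hom}(P_k,K(M)).\tag{2}$$
Under (2), the two standard inclusions $P_k\to P_{k+1}$ correspond to the two inclusions $Y_k\to Y_{k+1}$.

We use two standard facts about the Kronecker quiver, for which (T1) and (T2) also hold [2]. Every non-isomorphism from $P_k$ to an indecomposable factors through $P_k\to P_{k+1}^2$. Every non-preprojective indecomposable receives a nonzero map from $P_k$ for all $k\ge1$.

Write $M^+$ for the sum of the regular and preinjective summands of $M$. By (T1), this subrepresentation does not depend on the chosen decomposition.

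**Lemma 3.** *For the family of $Y_0=P(v)$, the target space of $K(M)^+$ is $M^+_v$, under the identification $\operatorname{Hom}(P(v),M)=M_v$.*

*Proof.* Both sides respect direct sums, so we may assume that $M$ is indecomposable.

If $M$ is preprojective, then (2) vanishes for large $k$. Hence $K(M)^+=0$.

Otherwise, (T1) and (T3) give $\operatorname{Ext}^1(S,M)=0$ or $\operatorname{Ext}^1(S',M)=0$. By Proposition 4, every map $Y_0\to M$ then extends to $Y_k$ from one of its two ends. So every vector in the target space of $K(M)$ lies in the image of a morphism from $P_k$, for every $k$. For large $k$ these images lie in $K(M)^+$. ∎

> **Algorithm 2: Splitting off the preprojectives**
>
> **Input:** A representation $M$ of $Q$.
> **Result:** $M^+$, and a complement decomposed into indecomposables.
>
> 1. Compute $M^+$ using Lemma 3 and Algorithm 1.
> 2. For each family in the partition of Proposition 4, decompose $K(M)$ by Algorithm 1. By (2), each summand $P_k$ gives a *candidate* morphism $Y_k\to M$.
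> 3. Sort the candidates in decreasing order of their sources.
> 4. Keep a candidate if its image is not contained in the sum of $M^+$ and the images of earlier candidates.

**Proposition 5.** *The candidates kept by Algorithm 2 are injective, and $M$ is the direct sum of $M^+$ and their images. The algorithm takes $\tilde O(d^\omega)$ operations.*

*Proof.* Fix a decomposition of $M$. For an indecomposable preprojective $X$, let $M_{\ge X}$ be the sum of $M^+$ and the preprojective summands that are at least $X$. Define $M_{>X}$ similarly. Every map $X\to M$ lands in $M_{\ge X}$, and $M_{\ge X}/M_{>X}\cong X^\mu$, where $\mu$ is the multiplicity of $X$. Since $\operatorname{End}X=\mathbb F$, we obtain a surjection
$$\operatorname{Hom}(X,M)\to\operatorname{Hom}(X,X^\mu)=\mathbb F^\mu.$$

We claim that the candidates with source $X$ span $\mathbb F^\mu$. Write $X=Y_k$. Use (2) to split a map $X\to M$ into components, one for each computed summand of $K(M)$. A component in a summand $P_k$ is a scalar multiple of a candidate. Any other component factors through $P_{k+1}^2$. The corresponding map to $M$ factors through $Y_{k+1}^2$, so it lands in $M_{>X}$. This proves the claim.

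Now argue by descending induction on $X$, starting above all preprojective summands and all sources of candidates. Suppose that $M^+$ and the candidates kept so far give a direct sum decomposition of $M_{>X}$. A candidate with source $X$ is kept exactly when its vector in $\mathbb F^\mu$ is independent of the earlier ones. By the claim, the kept vectors form a basis. This extends the decomposition to $M_{\ge X}$.

For the time bound, we call Algorithm 1 a bounded number of times in dimension $O(d)$. Since $\dim Y_k=O(k+1)$, the sources of the candidates have total dimension $O(d)$. As a basis of $Y_k$, use a fixed basis of the first $Y_0$, followed by a fixed basis of a complement to $\operatorname{im}x$ in each $Y_1$. The matrix of a candidate in this basis is read directly from (2).

The order in step 3 is read from a table of the dimension vectors of $\tau^{-t}P(v)$ for $t=O(d)$, obtained by iterating the Coxeter transformation. Step 4 is one column rank profile, applied to a basis of $M^+$ followed by the matrices of the candidates. ∎

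### 3.4 Regular Summands

**Proposition 6.** *A canonical form of a regular representation $M$ can be computed in $\tilde O(d^\omega)$ operations.*

*Proof.* By (T3), $M$ is uniquely the direct sum of a homogeneous part $M_h$ and parts $M_{\mathcal T}$ in the three exceptional tubes.

Fix $\mathcal T$ and write $\Phi=\Phi_{\mathcal T}$. Being exact, $\Phi$ is the tensor product with a fixed finite-dimensional bimodule $B$. Its right adjoint is $\Psi=\operatorname{Hom}(B,-)$. Both functors and the evaluation map $\Phi\Psi M\to M$ can be computed by linear algebra in dimension $O(d)$. Since $\Phi$ is fully faithful, evaluation is an isomorphism on representations in its image.

Decompose $\Psi M$ by Algorithm 1. Let $Z$ be the sum of the strings on which the parallel arrow is invertible, so that $\Phi Z$ lies in $\mathcal T$. Write $M=M_{\mathcal T}\oplus M'$. If $\Phi Z'$ lies in $\mathcal T$, then
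$$\operatorname{Hom}(Z',\Psi M')=\operatorname{Hom}(\Phi Z',M')=0.$$
Hence $Z\subseteq\Psi M_{\mathcal T}$, and $\Psi M'$ has no summand of the selected kind. All summands of $\Psi M_{\mathcal T}$ are of that kind, so Krull–Schmidt gives $Z=\Psi M_{\mathcal T}$. Evaluation therefore maps $\Phi Z$ isomorphically onto $M_{\mathcal T}$, and decomposes it into indecomposables.

The same procedure finds the exceptional parts of $DM$, and their common annihilator is $M_h$. By (T4), evaluation $\Phi\Psi M_h\to M_h$ is an isomorphism. Applying $\Phi$ to the canonical form of $\Psi M_h$, for one fixed choice of $\mathcal T$, gives a canonical form of $M_h$. ∎

### 3.5 Correctness and Uniqueness of the Canonical Form

**Theorem 1.** *For every tame quiver $Q$ and every field, there is a deterministic algorithm that computes a canonical form and its change of basis in $\tilde O(d^\omega)$ operations. The form is a direct sum of indecomposables and of blocks built from the companion matrices of one list of invariant factors.*

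*If $Q$ is a path or a cycle with $n$ vertices, the cost is $O(nd^\omega)+\tilde O(d^\omega)$, with constants independent of $Q$.*

*Proof.* Paths are covered by Section 2.3, and cycles by Proposition 3. A quiver of type D or E becomes one of type $\tilde D$ or $\tilde E$ on adding a vertex, which we give the zero space.

For types $\tilde D$ and $\tilde E$, apply Algorithm 2 to $M$. Next apply the version of Algorithm 2 for the opposite quiver to $D(M^+)$, and pass to dual bases. By (T1), this splits $M^+$ into indecomposable preinjectives and a regular representation. Apply Proposition 6 to the latter.

The matrices of a preprojective or preinjective block depend only on its family and its index $k$. The regular blocks are images, under fixed functors, of canonical forms on cycles. After sorting the blocks, Krull–Schmidt shows that the output depends only on the isomorphism class of $M$. The time bound follows from Propositions 5 and 6. ∎

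Factoring the largest invariant factor splits the companion blocks into indecomposables, by the Chinese remainder theorem. Polynomial factorization is needed for this last step even when $Q$ is a single loop. It is not needed to decide isomorphism or to construct an isomorphism.

## 4 Wild Quiver Representations

A morphism between $d$-dimensional representations has about $d^2$ unknown entries. We show that for a wild quiver, the equations on these entries can simulate any sparse system of almost that size.

### 4.1 Sparse Systems as Matrix Equations

A *matrix program* of order $h$ takes one $h\times h$ matrix as input. Each step has the form $X_w=AX_u$, $X_w=X_uB$ or $X_w=X_u+X_v$, where $A$ and $B$ are constant matrices.

**Proposition 7.** *Fix $\eta>0$. From a linear system with $N$ nonzero coefficients we can construct a matrix program $\Lambda$ of order $h=O(N^{1/2+\eta})$ and length $O(\log^2N)$, and a matrix $C$, such that the system is solvable if and only if $\Lambda(X)=C$ is. The construction takes $\tilde O(h^2)$ operations.*

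*Proof.* We first build an entrywise product out of a matrix product. By Behrend's theorem [4], there is a set $H\subseteq\{1,\dots,m\}$ of size $m^{1-o(1)}$ with no nontrivial three-term arithmetic progression. Put $q=3m$. Choose $\Theta\subseteq\{1,\dots,m\}\times H$ whose size $r$ is a power of two and at least $m|H|/2$. Fix $m$ so large that $q\le r^{1/2+\eta}$.

Define linear maps $\alpha,\beta:\mathbb F^\Theta\to\mathbb F^{q\times q}$ and $\gamma:\mathbb F^{q\times q}\to\mathbb F^\Theta$ by
$$\alpha(w)[i,i+s]=w[i,s],\qquad\beta(z)[i+s,i+2s]=z[i,s],\qquad\gamma(X)[i,s]=X[i,i+2s]$$
for $(i,s)\in\Theta$, with all other entries of $\alpha(w)$ and $\beta(z)$ zero. A nonzero term in $(\alpha(w)\beta(z))[i,i+2s]$ requires $s',s''\in H$ with $s'+s''=2s$. This forces $s'=s''=s$. Hence $\gamma(\alpha(w)\beta(z))$ is the entrywise product $w\circ z$.

Put $h=q^k$, and identify $\mathbb F^{h\times h}$ with $(\mathbb F^{q\times q})^{\otimes k}$. By bilinearity,
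$$\gamma^{\otimes k}\big(\alpha^{\otimes k}(w)\,\beta^{\otimes k}(z)\big)=w\circ z\qquad\text{for all }w,z\in\mathbb F^{\Theta^k}.\tag{3}$$
Call a linear map on $\mathbb F^{h\times h}$ *local* if it acts on a single tensor factor. A local map is a sum of at most $q^4$ maps $X\mapsto AXB$, so it has a program of bounded length.

Encode a vector $z$ by the matrix $\beta^{\otimes k}(z)$. This encoding is injective. Index coordinates by bit strings, with $\log_2r$ bits for each factor. We can perform three operations on encodings.

- Multiplication by an arbitrary diagonal matrix takes $O(k)$ steps. By (3), it is one left multiplication followed by the $k$ local maps $\beta\gamma$.
- The permutation $F_j$ that flips the $j$-th bit of every index is one local map.
- Projection onto the space of encodings takes $k$ local maps.

Now introduce variables for copies of unknowns and for partial sums. This turns the given system into a system $Az=b$ of size $O(N)$, solvable exactly when the original is, with at most three nonzero entries in each row and column. Pad $A$ to order $r^k$, with $k$ minimal. Then $h=O(N^{1/2+\eta})$.

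Two rounds of Euler splitting on the bipartite graph of $A$ write it as a sum of four products of a diagonal matrix and a permutation matrix. A Beneš network [5] writes each permutation, in near-linear time, as a product of $O(k)$ matrices $D_1+D_2F_j$ with $D_1,D_2$ diagonal. So $A$ can be applied to an encoding in $O(k^2)$ steps. Let $\Lambda$ project onto encodings and then apply $A$, and let $C=\beta^{\otimes k}(b)$. ∎

### 4.2 Matrix Equations as Extensions

**Theorem 2.** *Let $Q$ be wild and let $c\ge\omega$. Suppose that isomorphism, or indecomposability, of representations of $Q$ over $\mathbb F$ can be decided in $O(d^c)$ operations. Then for every $\varepsilon>0$, solvability of linear systems over $\mathbb F$ with $N$ nonzero coefficients can be decided in $O(N^{c/2+\varepsilon})$ operations. This holds for both deterministic and bounded-error algorithms.*

*Proof.* Take the program of Proposition 7, with one unknown for each of its matrices. We write all its conditions in the form
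$$A_aX_u-X_wB_a=C_a.\tag{4}$$
Multiplication steps and the output condition already have this form. For an addition, introduce a $2h\times h$ unknown $Y$, with equations $[I\ \ 0]Y=X_u$, $[0\ \ I]Y=X_v$ and $[I\ \ I]Y=X_w$.

Let $\Gamma$ be the quiver with a vertex for each unknown and an arrow $a:u\to w$ for each equation (4). The matrices $A_a$, $B_a$ and $\begin{bmatrix}A_a&C_a\\0&B_a\end{bmatrix}$ define representations $M'$, $M''$ and $E$ of $\Gamma$, with an exact sequence
$$0\to M'\to E\to M''\to0.\tag{5}$$
The maps $\begin{bmatrix}-X_u\\I\end{bmatrix}$ form a section exactly when the equations (4) hold. So (5) splits if and only if the original system is solvable.

Next add two vertices to $\Gamma$.

- At a vertex $t$, put $M'_t=\bigoplus_uM'_u$ and $M''_t=0$. Add arrows $t\to u$ carrying the projections.
- At a vertex $t'$, put $M''_{t'}=\bigoplus_uM''_u$ and $M'_{t'}=0$. Add arrows $u\to t'$ carrying the inclusions.

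At each new vertex add two loops carrying a shift matrix and its transpose, which generate the full matrix algebra. The new arrows impose no condition on a section. They force $\operatorname{End}M'=\operatorname{End}M''=\mathbb F$. Moreover $M'$ is generated by $E_t$, so every endomorphism of $E$ preserves it.

An idempotent endomorphism of $E$ thus acts on each of $M'$ and $M''$ by $0$ or $1$. If the two values agree, the idempotent or its complement is nilpotent, and hence zero. If they differ, the idempotent or its complement is a retraction onto $M'$. Therefore $E\cong M'\oplus M''$ if the system is solvable, and $E$ is indecomposable if it is not. Either of the two tests distinguishes these cases.

It remains to pass from $\Gamma$ to $Q$ by fully faithful functors. A representation of $\Gamma$ is described by $g=O(\log^2N)$ operators $R_1,\dots,R_g$ on its total space, namely the vertex projections and the arrows. Following [7], replace them by two matrices with $g+2$ block rows. The first has identity blocks on the superdiagonal. The second has identity blocks on the subdiagonal, and $R_1,\dots,R_g$ on the diagonal below that.

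A morphism between two such pairs intertwines the first matrices, so it is block upper triangular Toeplitz. Let its first row be $(G_0,\dots,G_{g+1})$. The first block row of the second intertwining equation gives $G_{g+1}=0$ and $G_j+G_{j+1}R_j=0$ for $1\le j\le g$. Only $G_0$ survives, and the remaining equations say that it intertwines the $R_j$. This functor is therefore fully faithful.

Finally apply (W). The resulting representations of $Q$ have dimension $\tilde O(h)$ and are constructed in $\tilde O(h^\omega)$ operations. The total cost is $\tilde O(N^{c(1/2+\eta)})$, and $\eta>0$ is arbitrary. ∎

**Corollary 1.** *Suppose that solvability of sparse linear systems over $\mathbb F$ cannot be decided in $O(N^{2-\varepsilon})$ operations for any $\varepsilon>0$, and take $\omega\le3$. For a connected quiver, the following are equivalent:*

1. *The quiver is tame.*
2. *Canonical forms can be computed in $\tilde O(d^\omega)$ operations.*
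3. *Isomorphism can be decided in $O(d^{4-\varepsilon})$ operations for some $\varepsilon>0$.*

*Proof.* Theorem 1 gives (1) ⇒ (2). Comparing canonical forms gives (2) ⇒ (3). Theorem 2 gives (3) ⇒ (1). ∎

## 5 Application to Circle-Valued Maps

Let $\mathcal X$ be a simplicial complex of fixed dimension with $N$ simplices, and let $\theta:\mathcal X\to\mathbb R/\mathbb Z$ be continuous. Assume that on each simplex $\theta$ lifts to an affine function whose range is shorter than $1$. Choose values $s_0<\dots<s_r=s_0+1$ that strictly interleave the vertex values.

Cutting along $\theta^{-1}(s_0)$ and triangulating gives a complex $\mathcal Y$ with $O(N)$ simplices and a function to $[s_0,s_r]$. Write $\mathcal Y_i^j$ for the preimage of $[s_i,s_j]$. Homology in a fixed degree gives a path representation
$$W:\quad H(\mathcal Y_0^0)\to H(\mathcal Y_0^1)\leftarrow H(\mathcal Y_1^1)\to\cdots\leftarrow H(\mathcal Y_r^r)$$
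on the vertices $0,\dots,n$, where $n=2r$. Identifying its ends gives a representation $M$ of a cycle. The strings of $M$ are the barcode of $\theta$, and its monodromy determines the Jordan cells of [8].

Both $n$ and $d$ can be of order $N$, so we avoid forming all the matrices of $M$.

**Theorem 3.** *The barcode of $\theta$ and the invariant factors of its monodromy can be computed deterministically in $\tilde O(N^\omega)$ operations.*

*Proof.* The bars that avoid the cut are intervals of the levelset zigzag of $\mathcal Y$. They can be read from extended persistence [10] in $O(N^\omega)$ operations [23]. The other bars are found by steps 2 and 3 of Algorithm 1. Those steps use only the labelled end bases of an interval basis of $W$, which we now compute.

Let $G_e\subseteq W_0$ be the space of values at $0$ of morphisms $I[0,e]\to W$. In any interval basis, $G_e$ is spanned by the vectors whose intervals are $\preceq I[0,e]$. So these spaces form a labelled flag, and there is a similar flag in $W_n$. Let $R\subseteq W_0\times W_n$ consist of the pairs of end values of morphisms $I[0,n]\to W$.

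By the Mayer–Vietoris sequence, two classes on levels $0$ and $j$ are homologous in $\mathcal Y_0^j$ exactly when they can be joined by classes on the intermediate levels, with consecutive classes homologous in the slab between them. Applying the sequence once more to $\mathcal Y=\mathcal Y_0^i\cup\mathcal Y_i^r$, we obtain the following descriptions, for $0\le i<r$.

- $G_{2i}$ is the kernel of $W_0\to H(\mathcal Y_0^{i+1})$.
- $G_{2i+1}$ is the preimage in $W_0$ of the image of $H(\mathcal Y_i^r)\to H(\mathcal Y)$.
- $R$ consists of the pairs with equal image in $H(\mathcal Y)$, and $G_n$ is its projection to $W_0$.

Reduce the boundary matrix of $\mathcal Y$ in sublevel order and in superlevel order, with cycle representatives. This costs $O(N^\omega)$ [24]. The first reduction gives an ordered spanning list for all the kernels. The second gives an ordered basis of $H(\mathcal Y)$ adapted to all the images, and one echelon form then gives their preimages. The flag in $W_n$ is obtained symmetrically, and $R$ is one kernel computation.

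Choose a basis of $W_0$ adapted to its flag. For each vector labelled $[0,n]$, choose a partner in $W_n$ under $R$. The partners form a basis of the step labelled $[0,n]$ of the second flag, modulo the preceding step. Complete them to a basis of $W_n$ adapted to that flag.

We claim that these are the end bases of an interval basis. Start from any interval basis. By Lemma 1, an automorphism makes it agree with our choice at $0$. At $n$, its vectors labelled $[0,n]$ then differ from ours by vectors $w$ with $(0,w)\in R$. Such vectors lie in the span of the strictly preceding intervals. The transition matrix at $n$ is therefore block upper triangular, with an identity block on $[0,n]$. By Lemma 1 it extends to an automorphism that is the identity at $0$. This proves the claim, and doubling now gives the remaining bars in $O(N^\omega\log N)$ operations.

Finally, identify $W_n$ with $W_0$ and regard the two projections $R\rightrightarrows W_0$ as a Kronecker representation. This construction respects direct sums in $M$. It sends a string to a string or to zero, and it sends the band part to the graph of its monodromy. Algorithm 1, applied to this pencil, gives the invariant factors in $\tilde O(N^\omega)$ operations. ∎

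## 6 Conclusion & Future Directions

Matrix factorization methods extend from paths to all tame quivers, at the cost of logarithmic factors over one matrix multiplication. They cannot extend to any other connected quiver at that cost without a large improvement for sparse linear systems.

Several questions remain. Our bounds are uniform in the number of vertices for paths and cycles, but for types D and $\tilde D$ the constant depends on the quiver, and a linear dependence would be desirable. We have also treated only quivers without relations. It would be interesting to know whether every tame algebra admits canonical forms in matrix multiplication time, which would include the tame commutative grids of multiparameter persistence. Finally, our bounds count field operations, and we have not implemented the algorithms. Algorithm 1 is the natural first candidate, since its main primitive is a merge of two zigzag factorizations.
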